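# Ricci almost solitons: four curvature invariants in place of homogeneity, and the homogeneous Lorentzian case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally homogeneous Riemannian proper Ricci almost soliton is known to be a space form, or locally the product of a line and a space form. We obtain the same conclusion in every dimension $n\ge3$, assuming only that four explicit scalar curvature invariants are constant. We also classify locally homogeneous Lorentzian proper Ricci almost solitons of dimension $n\ge4$, with one family described by matrix equations. In dimension four, exactly three of them are not conformally flat, up to local homothety.

## 1. Introduction

Manifolds are connected. We write $R$, $\mathrm{Ric}$, $\tau$, $W$ for the Riemann, Ricci, scalar and Weyl curvatures. A *Ricci almost soliton* [2] on $(M^n,g)$ is a vector field $X$ and a function $\lambda$ with
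$$\mathrm{Ric}+\tfrac12\mathcal L_Xg=\lambda g. \tag{1}$$
It is *proper* if $\lambda$ is not constant. We say that $g$ is *locally a proper almost soliton* if every point has a neighbourhood carrying one.

### Known results

Calviño-Louzao, Fernández-López, García-Río and Vázquez-Lorenzo [1, Theorem 1.1] proved that a locally homogeneous Riemannian proper almost soliton has constant curvature or is locally $\mathbb R\times N(c)$, where $N(c)$ has constant curvature $c$. Their proof needs a transitive algebra of Killing fields. They also treat curvature homogeneous metrics, but only when $X$ is a gradient.

Barros, Batista and Ribeiro [3] showed that a compact proper almost soliton with constant scalar curvature is a round sphere. The local structure results under conditions on $W$ in [5, 6] concern gradient fields. In Lorentzian signature, Calvaruso [7] found homogeneous Ricci solitons among Siklos metrics.

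I know of no earlier version of [1, Theorem 1.1] for arbitrary $X$ on inhomogeneous, noncompact manifolds, and of no Lorentzian version.

### New results

For a natural tensor $\mathcal T$ of the metric, put $\dot{\mathcal T}=\frac{d}{dt}\big|_{t=0}\mathcal T(g-2t\,\mathrm{Ric})$. This is again a local curvature expression, and no flow needs to exist. With $C$ the Cotton tensor, define
$$I=\begin{cases}|W|^2,&n\ge4,\\ |C|^2,&n=3,\end{cases}\qquad J=\dot I .$$
For $n\ge4$, Hamilton's evolution equation for $R$ [11] gives
$$J=\Delta|W|^2-2|\nabla W|^2+2\langle\Theta,W\rangle, \tag{2}$$
where $\Theta_{ijkl}=R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}$.

**Theorem A.** *Let $(M^n,g)$ be Riemannian, $n\ge3$.*

1. *Suppose $\tau$, $|\mathrm{Ric}|^2$, $I$ and $J$ are constant. If $M$ carries a proper almost soliton, then $g$ has constant curvature or is locally $\mathbb R\times N(c)$. Conversely, these metrics are locally proper almost solitons.*
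2. *Suppose only that $I$ and $J$ are constant, and $n\ge4$. Then $g$ is locally a proper almost soliton if and only if $W=0$ and $\mathrm{Ric}$ has an eigenvalue of multiplicity at least $n-1$ at each point.*

For $n\ge4$, the hypothesis of part 1 says exactly that
$$\tau,\qquad|\mathrm{Ric}|^2,\qquad|R|^2,\qquad|\nabla W|^2-\langle\Theta,W\rangle$$
are constant. No symmetry, completeness or gradient condition is assumed. Locally homogeneous metrics satisfy this hypothesis, and so do the inhomogeneous metrics of Example 3. Thus Theorem A strictly contains [1, Theorem 1.1].

**Corollary B.** *Let $(M^n,g)$, $n\ge4$, be a Riemannian proper almost soliton. Then $g$ has constant curvature or is locally $\mathbb R\times N(c)$ in each of these cases:*

1. *$g$ is curvature homogeneous and $|\nabla W|$ is constant, for example if $g$ is 1-curvature homogeneous;*
2. *$g$ is complete, $\tau=0$, and $|\mathrm{Ric}|$ and $|R|$ are constant;*
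3. *$g$ is complete, $\tau<0$, the functions $\tau$, $|\mathrm{Ric}|$, $|R|$ are constant, and $|\nabla W|$ is bounded.*

Put $m=n-2$. For real $m\times m$ matrices $F$ (skew) and $B$ (symmetric), define the plane wave
$$g_{F,B}=2\,du\,dv+\langle Q(u)x,x\rangle du^2+|dx|^2,\qquad Q(u)=e^{uF}Be^{-uF},\quad x\in\mathbb R^m .$$

**Theorem C.** *A locally homogeneous Lorentzian metric of dimension $n\ge4$ is locally a proper almost soliton if and only if it is locally homothetic to one of the following metrics, all of which are locally homogeneous.*

1. *A metric of constant curvature, or a product $\pm dt^2+g_N$ with $g_N$ of constant curvature.*
2. *$2\,du\,dv+q(u)|x|^2du^2+|dx|^2$, with $q=\pm1$ or $q=c/u^2$.*
3. *$x_1^{-2}\big(2\,du\,dv\pm x_1du^2+|dx|^2\big)$, on $x_1>0$.*
4. *$(x_1^2+\dots+x_k^2)^{-1}g_{F,B}$, where $k\in\{1,2\}$, $F=0_k\oplus F_0$, $B=c\,\mathrm{Id}_k\oplus B_0$ is not scalar, and either $\operatorname{tr}B=mc$ or $B_0=0$.*
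5. *$\langle e^{uF}a,x\rangle^{-2}g_{F,B}$, where $B$ is not scalar, $|a|=1$, $Fa\ne0$, and conditions (a) and (b) below hold with $\Pi=aa^T$.*

*(a) Every vector of $a^\perp$ is the initial value of a solution of $z''+2Fz'+(F^2-B)z=0$ that stays in $a^\perp$.*

*(b) There are $s\in\mathbb R$ and skew matrices $A,Z$ with $[Z,F]=[Z,B]=0$ and*
$$\begin{aligned}sF+[F,A]+Z&=\tfrac m2(F\Pi+\Pi F),\\ 2sB+[B,A]&=\tfrac m2(B\Pi+\Pi B)+mF\Pi F-(\operatorname{tr}B)\Pi .\end{aligned}$$

Families 1–3 are conformally flat. Families 4 and 5 are not, and both occur for every $n\ge4$.

**Corollary D.** *Up to local homothety, there are exactly three locally homogeneous Lorentzian four-manifolds that are locally proper almost solitons and are not conformally flat:*
$$\frac{2\,du\,dv\pm x^2du^2+dx^2+dy^2}{x^2},$$
$$\frac{2\,du\,dv+\big((x^2-y^2)\cos2u+2xy\sin2u\big)du^2+dx^2+dy^2}{(x\cos u+y\sin u)^2}.$$

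The first two are Siklos metrics. The numerator of the third is the Ozsváth–Schücking plane wave.

Two questions remain open here. I do not know whether curvature homogeneity alone suffices in Corollary B. For $n\ge5$, conditions (a) and (b) can be tested by linear algebra for any given $(F,B,a)$, but I do not list all their solutions.

## 2. Preliminaries

Write $(S\circ T)_{ijkl}=S_{ik}T_{jl}+S_{jl}T_{ik}-S_{il}T_{jk}-S_{jk}T_{il}$. Then $R=W+P\circ g$, where $P$ is the Schouten tensor, and $C_{ijk}=\nabla_iP_{jk}-\nabla_jP_{ik}$. Products of 1-forms written without $\otimes$ are symmetrized.

We use two observations from [1].

**(O1)** Adding a conformal field to $X$ gives another almost soliton. If the added field is not homothetic, at least one of the two is proper. Conformally flat metrics have such fields locally, since $\frac{(n+1)(n+2)}2>\frac{n(n+1)}2+1$.

**(O2)** If $\xi$ is Killing, then $\mathcal L_{[\xi,X]}g=2(\xi\lambda)g$.

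Suppose $g=\psi^{-2}g_0$. Take derivatives with respect to $g_0$ and put $H=\nabla^2\psi$. Modulo multiples of $g_0$ we have $\mathrm{Ric}=\mathrm{Ric}_0+mH/\psi$. So (1) holds for some $\lambda$ if and only if, for some function $f$,
$$\tfrac12\mathcal L_Xg_0+\psi^2\mathrm{Ric}_0+m\psi H=fg_0 . \tag{3}$$
With $Y=X+m\psi\nabla\psi$, this reads
$$\tfrac12\mathcal L_Yg_0=m\,(d\psi)^2-\psi^2\mathrm{Ric}_0+fg_0 . \tag{4}$$

Let $R'$ be the linearization at $g_0$ of the $(0,4)$ curvature tensor. Then
$$R'(\mathcal L_Yg_0)=\mathcal L_YR_0,\qquad R'(fg_0)=fR_0-\tfrac12\nabla^2f\circ g_0,\qquad R'\big((d\psi)^2\big)=\tfrac12H\circ H. \tag{5}$$
The last formula is the Gauss equation for the graph of $\sqrt t\,\psi$ in $M\times\mathbb R$, whose induced metric is $g_0+t(d\psi)^2$.

The next lemma is the Cartan–Schouten lemma, with a proof valid in any signature.

**Lemma 1.** *Let $n\ge4$ and let $H$ be symmetric. Then $\frac12H\circ H=g\circ S$ for some symmetric $S$ if and only if $H-\mu g$ has rank at most one for some $\mu\in\mathbb R$.*

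*Proof.* Complexify and regard $H,S$ as endomorphisms. The condition is
$$Hx\wedge Hy=Sx\wedge y+x\wedge Sy .$$
It is preserved when $H$ is replaced by $H-\mu$ and $S$ by $S_\mu=S-\mu H+\mu^2/2$. This proves sufficiency.

Conversely, contraction gives $mS+\operatorname{tr}S=(\operatorname{tr}H)H-H^2$. So each $S_\mu$ is a polynomial of degree two in $H$. If $Hx=\mu x$ with $x\ne0$, then $S_\mu x\wedge y+x\wedge S_\mu y=0$ for all $y$. Hence $S_\mu x=sx$ for some $s$, and $S_\mu+s$ has image in $\mathbb Cx$.

Thus a quadratic polynomial in $H$ has kernel of dimension at least three. One of its linear factors has kernel of dimension at least two. Apply the preceding argument to two independent eigenvectors $x,x'$ for that eigenvalue $\mu$.

The operators $S_\mu+s$ and $S_\mu+s'$ have images in $\mathbb Cx$ and $\mathbb Cx'$. So $s=s'$ and $S_\mu=-s$. Since $S_\mu x=sx$, we get $S_\mu=0$, and $H-\mu$ has rank at most one. Finally, $\mu$ is real because its multiplicity exceeds $n/2$. ∎

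**Proposition 2.** *A conformally flat metric of any signature, with $n\ge4$, is locally an almost soliton if and only if at each point $\mathrm{Ric}-\mu g$ has rank at most one for some $\mu$. In that case it is locally a proper almost soliton.*

For Riemannian Ricci solitons, the necessity is due to Catino and Mantegazza [4], who derived it from the evolution of $W$.

*Proof.* Take $g_0$ flat. Applying $R'$ to (4) gives $mH\circ H=\nabla^2f\circ g_0$, and Lemma 1 gives the rank condition.

Conversely, the rank condition gives $R'((d\psi)^2)=g_0\circ S$, where $S$ is smooth by contraction. Since $n\ge4$, the linearized second Bianchi identity implies that $S$ is a Codazzi tensor. So locally $S=-\frac12\nabla^2\phi$, and $R'((d\psi)^2-\phi g_0)=0$.

By Saint-Venant's theorem, a symmetric tensor on flat space annihilated by $R'$ is locally a Lie derivative of $g_0$. This solves (4). Properness follows from (O1). ∎

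## 3. The Riemannian results

### Proof of Theorem A

We have $I(e^{2\phi}g)=e^{-w\phi}I(g)$ for every function $\phi$, where $w=4$ if $n\ge4$ and $w=6$ if $n=3$. Equation (1) says $-2\mathrm{Ric}=\mathcal L_Xg-2\lambda g$. Linearizing $I$ in this direction gives
$$J=X(I)+w\lambda I. \tag{6}$$
If $I$ and $J$ are constant and $\lambda$ is not, then $I=0$. So $g$ is conformally flat. With Proposition 2, this proves part 2.

Now assume also that $\tau$ and $|\mathrm{Ric}|^2$ are constant. The trace-free Ricci tensor then has constant norm. If it vanishes, $g$ has constant curvature. Assume that it does not.

*The case $n\ge4$.* By Proposition 2, locally $P=\mu g+b\,\eta^2$ with $|\eta|=1$. The hypotheses and continuity make $b\ne0$ and $\mu$ constant. Since $C=0$,
$$(\nabla_i\eta_j-\nabla_j\eta_i)\eta_k+\eta_j\nabla_i\eta_k-\eta_i\nabla_j\eta_k=0. \tag{7}$$
Contracting with $\eta^k$ gives $d\eta=0$, and hence $\nabla_\eta\eta=0$. Contracting with $\eta^j$ now gives $\nabla\eta=0$. So $g$ locally splits off a line. Since $R=P\circ g$, the other factor has constant curvature $2\mu$.

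*The case $n=3$.* Write $\rho=\mathrm{Ric}$. Since $C=0$ and $\tau$ is constant, $\nabla\rho$ is totally symmetric. Put $\mathring R\rho=R_{ipkq}\rho_{pq}$. Commuting derivatives gives $\Delta\rho=\rho^2-\mathring R\rho$. The identity $R=P\circ g$ gives $\mathring R\rho=-2\rho^2+\frac32\tau\rho+c_1g$, with $c_1$ constant.

The standard variation formulas are
$$\dot\rho=\Delta\rho+2\mathring R\rho-2\rho^2,\qquad\dot\tau=2|\rho|^2,\qquad\dot\Gamma_{ik}^l=-\nabla_i\rho_k{}^l .$$
They give $\dot P=-3\rho^2+2\tau\rho+c_2g$, with $c_2$ constant. In an orthonormal eigenbasis of $\rho$, with eigenvalues $\rho_i$, we obtain
$$\dot C_{ijk}=\nabla_i\dot P_{jk}-\nabla_j\dot P_{ik}-\dot\Gamma^l_{ik}P_{jl}+\dot\Gamma^l_{jk}P_{il}=2(\rho_i-\rho_j)\nabla_i\rho_{jk}.$$
On the other hand, $C$ is conformally invariant, so $\dot C=\mathcal L_XC=0$. Therefore $\nabla_i\rho_{jk}=0$ unless $\rho_i=\rho_j=\rho_k$.

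Near any point, $\rho$ has a simple eigenvalue $\rho_1$ with a smooth unit eigenvector $e_1$. For $k\ne1$,
$$(\rho_1-\rho_k)\langle\nabla_ie_1,e_k\rangle=\nabla_i\rho_{1k}=0 .$$
So $e_1$ is parallel, and $g$ is locally the product of a line and a surface of curvature $\tau/2$.

*The converse.* Space forms satisfy (1) with $X=0$. The product $\mathbb R\times N(c)$ satisfies it with $X=(n-2)ct\,\partial_t$. Both are conformally flat, so (O1) applies. ∎

### Proof of Corollary B

Case 1 follows from (2) and Theorem A.

In cases 2 and 3, $|W|$ is constant. If it is zero, Theorem A applies. Otherwise (2) and (6) give
$$2\lambda|W|^2=\langle\Theta,W\rangle-|\nabla W|^2 .$$
So $\lambda$ is bounded above, and in case 3 it is bounded. Linearizing $\tau$ in the direction $-2\mathrm{Ric}=\mathcal L_Xg-2\lambda g$ gives the known identity
$$(n-1)\Delta\lambda=|\mathrm{Ric}|^2-\tau\lambda .$$
The curvature is bounded, so the Omori–Yau maximum principle applies.

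In case 3 it gives $\sup\lambda\le|\mathrm{Ric}|^2/\tau\le\inf\lambda$. In case 2 it gives $\mathrm{Ric}=0$. Then $\lambda$ is harmonic and bounded above, hence constant by Yau's Liouville theorem. Both conclusions contradict properness. ∎

### The hypotheses of Theorem A

**Example 3.** For $n\ge5$ there are complete inhomogeneous metrics, depending on an arbitrary function, with all four invariants constant. The construction is in the spirit of the curvature homogeneous examples in [12].

Let $e:\mathbb R\to S^3\subset\mathbb R^{n-1}$ be a unit-speed curve with geodesic curvature $1$ and torsion $\vartheta(t)$, where $\vartheta^2$ is not constant. Put $L=ee^T$, solve $G'=LG$ with $G(0)=\mathrm{Id}$, and set
$$g=dt^2+|G(t)\,dy|^2\quad\text{on }\mathbb R\times\mathbb R^{n-1}.$$
This metric is complete. The frame $E_i$ dual to $G\,dy$ satisfies
$$\nabla_{\partial_t}E_i=0,\qquad\nabla_{E_i}\partial_t=LE_i,\qquad\nabla_{E_i}E_j=-L_{ij}\partial_t .$$
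So $R$ and $\nabla R$ are $O(n-1)$-equivariant polynomials in $L,L',L''$. The Gram matrix of $e,e',e''$ is constant, so $g$ is 1-curvature homogeneous.

The Ricci tensor is $-dt^2-(L'+L)$. The only part of $\nabla^2\mathrm{Ric}$ involving $L'''$ is $\nabla^2_{t,t}\mathrm{Ric}=-L'''-L''$. The Frenet equations give $|\nabla^2\mathrm{Ric}|^2=2\vartheta^2+\text{const}$. Hence $g$ is not locally homogeneous.

**Remark 4.** None of the conditions on $\tau$, $|\mathrm{Ric}|^2$ and $I$ can be omitted from part 1 of Theorem A.

For $n\ge4$, the metrics $dt^2+e^{2\phi(t)}|dy|^2$ have $I=J=0$ and are locally proper almost solitons by Proposition 2. Making either $\tau$ or $|\mathrm{Ric}|^2$ constant is a first-order equation for $\phi'$ with nonconstant solutions. Making both constant forces $\phi'$ to be constant.

On the product of a line with a non-flat Ricci-flat cone, $\tau=|\mathrm{Ric}|^2=J=0$. If $E$ is the Euler field of the product, then $X=tE-\frac12|E|^2\partial_t$ solves (1) with $\lambda=t$.

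## 4. Theorem C: the conformally flat case

We use two standard facts. Locally homogeneous metrics are analytic. Analytic metrics are locally isometric if a linear isometry matches all the tensors $\nabla^jR$ at one point.

Families 1–3 are conformally flat and satisfy the condition of Proposition 2. For family 2, $P=-q\,du^2$. For family 3, the metric in parentheses is flat and
$$P=-\tfrac12g\pm\frac{du^2}{2x_1}. \tag{8}$$
Family 1 is locally symmetric, and family 2 is locally homogeneous by [10]. Family 3 has the Killing fields $\partial_u$, $\partial_v$, $\partial_{x_i}$ for $i\ge2$, and $\frac12u\partial_u+\frac32v\partial_v+x\cdot\partial_x$. This proves sufficiency.

Conversely, let $g$ be conformally flat, locally homogeneous, and locally an almost soliton. Proposition 2 gives
$$P=\tfrac\kappa2g+\epsilon\eta^2,\qquad\epsilon=\pm1 .$$
Here $\kappa$ is constant, and $\eta$ is invariant under Killing fields because it is determined up to sign. If $\eta=0$, the curvature is constant. If $\eta$ is not null, then (7) shows as before that it is parallel. These cases give family 1.

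Assume that $\eta\ne0$ is null. For $t>0$, the solutions $E$ of
$$t(E_{ij}-E_{ji})\eta_k+\eta_jE_{ik}-\eta_iE_{jk}=0 \tag{9}$$
are the tensors $E=t\,\gamma\otimes\eta+(1+t)\,\eta\otimes\gamma$, with $\gamma$ unique. Indeed, taking the first argument in $\ker\eta$ shows that $E=\gamma_1\otimes\eta+\eta\otimes\gamma_2$. Then (9) says $((1+t)\gamma_1-t\gamma_2)\wedge\eta=0$, and a multiple of $\eta\otimes\eta$ can be absorbed into $\gamma$.

Equation (7) is (9) with $t=1$. Hence
$$\nabla\eta=\tfrac12\beta\otimes\eta+\eta\otimes\beta \tag{10}$$
for an invariant 1-form $\beta$. Since $\eta$ is null, $\beta\perp\eta$.

Insert (10) into the Ricci identity $[\nabla_i,\nabla_j]\eta_k=\kappa(g_{ik}\eta_j-g_{jk}\eta_i)$. The result is (9) with $t=\frac12$ for the tensor $E=\nabla\beta-\beta^2-\kappa g$. Thus
$$E=\gamma\otimes\eta+3\,\eta\otimes\gamma \tag{11}$$
for an invariant 1-form $\gamma$. All inner products of $\eta,\beta,\gamma$ are constant.

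*Suppose $\beta=c\eta$.* Then $c$ is constant, and comparing ranks in (11) gives $\kappa=0$. The equations $R=\epsilon\eta^2\circ g$ and $\nabla\eta=\frac32c\,\eta^2$ determine all $\nabla^jR$. Family 2 realizes all these data, with $\epsilon\eta^2=-q\,du^2$ and $du$ parallel. So $g$ belongs to family 2.

*Suppose $\beta\wedge\eta\ne0$.* Then $\beta$ is spacelike. Contracting the second slot of (11) with $\beta$ gives $\kappa=-|\beta|^2$ and $\gamma\perp\beta$. Rescale so that $\kappa=-1$. Contracting with $\eta$ and using (10) gives $\gamma\perp\eta$.

Now $\beta$ is a unit geodesic field, and its Riccati equation is
$$\nabla_\beta E-2E+E^2=-\epsilon\eta^2 .$$
Since $\nabla_\beta\eta=\frac12\eta$ and $E^2=3|\gamma|^2\eta^2$, this becomes
$$\nabla_\beta\gamma-\tfrac32\gamma=-\tfrac14\big(\epsilon+3|\gamma|^2\big)\eta .$$
Pairing with $\gamma$ gives $|\gamma|^2=0$. In Lorentzian signature $\gamma$ is then a constant multiple of $\eta$, and the last equation gives $\gamma=\epsilon\eta/4$. Hence $\nabla\beta=\beta^2-g+\epsilon\eta^2$.

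Together with (10), this determines all $\nabla^jR$ in terms of $g,\eta,\beta,\epsilon$. All such pairs $(\eta,\beta)$ are equivalent under the Lorentz group. So there is at most one local metric for each sign $\epsilon$, and by (8) it is the one in family 3. ∎

## 5. Theorem C: the case $W\ne0$

### Cited results

**(I)** (Leistner–Mehidi–Zeghib [8, Theorem 1.1], extending Alekseevsky–Galaev [9].) Suppose the local conformal transformations of a Lorentzian manifold of dimension at least three act transitively and preserve no metric in the conformal class. Then the manifold is conformally flat or locally conformal to a homogeneous plane wave. Every homogeneous plane wave is locally conformal to some $g_{F,B}$; see [10] and [8, §3.1].

**(II)** (Blau–O'Loughlin and Holland–Sparling; see [8, §3.1] and [9, §3].) If $B$ is not scalar, the local conformal fields of $g_0=g_{F,B}$ form the algebra $\mathfrak c=\mathfrak c_0\oplus\mathfrak c_1\oplus\mathfrak c_2$, where
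$$\mathfrak c_0=\mathbb RT\oplus\mathbb RD\oplus\mathfrak z,\qquad\mathfrak c_1=\{K_y:y''=Qy\},\qquad\mathfrak c_2=\mathbb R\partial_v,$$
$$T=\partial_u+Fx\cdot\partial_x,\qquad D=2v\partial_v+x\cdot\partial_x,\qquad K_y=y(u)\cdot\partial_x-\langle y'(u),x\rangle\partial_v .$$
Here $\mathfrak z$ consists of the fields $Zx\cdot\partial_x$ with $Z$ skew and commuting with every $Q(u)$. We denote such a field by $Z$. All the listed fields are Killing except $D$, for which $\mathcal L_Dg_0=2g_0$.

Direct computation shows that $\operatorname{ad}D=-j$ on $\mathfrak c_j$, and
$$[T,K_y]=K_{y'-Fy},\qquad[Z,K_y]=-K_{Zy},\qquad[K_y,K_z]=(\langle y',z\rangle-\langle y,z'\rangle)\partial_v .$$
For $g_0$, the form $du$ is parallel, $R_0=-Q\circ du^2$, and $\mathrm{Ric}_0=-(\operatorname{tr}B)du^2$. Modulo $\partial_v$, the only nonzero covariant derivative of coordinate fields is $\nabla_{\partial_u}\partial_u=-Qx\cdot\partial_x$. Also $\nabla_{\partial_{x_i}}\partial_{x_j}=0$.

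Let $g$ be locally homogeneous with $W\ne0$, carrying a proper almost soliton on an open set. Choose a point $p$ and a Killing field $\xi$ with $\xi\lambda(p)\ne0$. By (O2), subtracting a Killing field from $[\xi,X]$ gives a conformal field that vanishes at $p$ and has nonzero divergence there. Such a field preserves no metric in the conformal class. By (I), locally $g=\psi^{-2}g_0$, with $g_0=g_{F,B}$ and $B$ not scalar.

### Step 1. The conformal factor

Let $\chi(\xi)$ be the coefficient of $D$ in $\xi\in\mathfrak c$. The Killing algebra of $g$ is
$$\mathfrak k=\{\xi\in\mathfrak c:\xi\psi=\chi(\xi)\psi\}.$$
It is transitive. Its elements with no $T$-component form a subspace $\mathfrak k'$ spanning $\ker du$ at each point.

Suppose $\chi(\mathfrak k')=0$. Then $\psi=\psi(u)$, and transitivity makes $\psi'/\psi$ constant. So every element of $\mathfrak c$ is homothetic for $g$. Moreover $\mathrm{Ric}$ is a function of $u$ times $du^2$, so some field $\phi(u)\partial_v$ solves (1) with $\lambda=0$. It differs from $X$ by an element of $\mathfrak c$. Hence $\lambda$ is constant, a contradiction.

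So $\mathfrak k$ contains an element $D+Z+\nu$, with $\nu\in\mathfrak c_1\oplus\mathfrak c_2$. The eigenvalues of $\operatorname{ad}(D+Z)$ on $\mathfrak c_j$ have real part $-j$. Conjugating by flows of $\mathfrak c_1$ and then $\mathfrak c_2$, we may assume $\nu=0$. It follows that $\mathfrak k=\bigoplus_j(\mathfrak k\cap\mathfrak c_j)$. This use of the grading follows [8, 9].

In particular, $T+Z'\in\mathfrak k$ for some $Z'\in\mathfrak z$. Replacing $F$ by $F+Z'$ does not change $Q$, so we may assume $T\in\mathfrak k$.

Put $V=\{y:K_y\in\mathfrak k\}$ and $V(u)=\{y(u):y\in V\}$. Invariance under $T$ gives $V(u)=e^{uF}V(0)$. The $\mathfrak z$-component of each element of $\mathfrak k$ preserves $V$. Let $U=V(0)^\perp$, let $k=\dim U$, and let $\Pi$ be the orthogonal projection onto $U$. Put $\Pi_u=e^{uF}\Pi e^{-uF}$.

*If $k\ge1$,* the function $r^2=|\Pi_ux|^2$ satisfies $\xi r^2=2\chi(\xi)r^2$ for all $\xi\in\mathfrak k$. So $r^2/\psi^2$ is constant, and after rescaling $\psi=r$.

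*If $k=0$,* then $\partial_v\notin\mathfrak k$. Otherwise $\partial_v$ and $V$ would force $\psi=\psi(u)$, contradicting $(D+Z)\psi=\psi$. So $V$ is isotropic for the Wronskian. It therefore has dimension $m$ and consists of the solutions of $y'=\Sigma(u)y$, where $\Sigma$ is symmetric and $\Sigma'+\Sigma^2=Q$.

The function $w=v+\frac12\langle\Sigma x,x\rangle$ satisfies $\xi w=2\chi(\xi)w$ for all $\xi\in\mathfrak k$. So after rescaling $\psi=|w|^{1/2}$.

### Step 2. An integrability condition

Since $du$ is parallel and $\iota_{\partial_v}R_0=0$, we have $R'(\phi\,du^2)=-\frac12\nabla^2\phi\circ du^2$. Applying $R'$ to (4) and using (5) gives
$$mH\circ H=\nabla^2f\circ g_0-2Q\circ\big(du\,d(Yu)\big)+S\circ du^2 \tag{12}$$
for some symmetric tensor $S$.

*The case $k=0$ is impossible.* Evaluate (12) on $(\partial_v,N,\partial_v,N)$, where $N$ is a complex null vector in $\ker du\cap\ker dw$. The right side vanishes. The left side is $2m\,\psi_w\psi_{ww}\,\Sigma(N,N)$, where $\Sigma$ acts on the $x$-component of $N$. That component is an arbitrary complex null vector, so $\Sigma$ is scalar. Then $Q=\Sigma'+\Sigma^2$ is scalar, a contradiction.

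Thus $\psi=r$, and $D,\partial_v\in\mathfrak k$. By (O2), $[D,X]$ and $[\partial_v,X]$ lie in $\mathfrak c$. Properness is no longer needed, so we may add an element of $\mathfrak c_1\oplus\mathfrak c_2$ to $X$ and assume $[D,X]\in\mathfrak c_0$. The Jacobi identity gives
$$(\operatorname{ad}D+2)[\partial_v,X]=[\partial_v,[D,X]]\in\mathfrak c_2 .$$
Hence $[\partial_v,X]=b\,\partial_v$ with $b$ constant.

Contracting (3) with $\partial_v$ gives $d(Xu)+b\,du=2f\,du$. So $f$ and $Xu=Yu$ depend only on $u$. The whole right side of (12) is therefore of the form $S\circ du^2$. Consequently, $H\circ H$ vanishes whenever three of its arguments lie in $\ker du$.

On the $x$-directions, $H$ is the Euclidean Hessian of $r$, which has rank $k-1$. Hence $k\le2$.

Suppose $k=2$. Let $e\in e^{uF}U$ be a unit vector orthogonal to $x$, and let $N\in\mathbb R^m$ be orthogonal to $e^{uF}U$. Then
$$0=\tfrac12(H\circ H)(\partial_u,e,N,e)=r^{-2}\langle F\Pi_ux,N\rangle .$$
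So $F$ preserves $U$, and $V(u)=U^\perp$ for all $u$. The equation $y''=Qy$ now shows that $B$ preserves $U^\perp$.

The polar angle $\theta$ of the plane $U$ is annihilated by $D$, $V$ and $\partial_v$. By transitivity, some element of $\mathfrak k\cap\mathfrak z$ rotates $U$ nontrivially. It commutes with $B$, so $B|_U=c\,\mathrm{Id}$. We may then take $F|_U=0$ without changing $g$.

Two possibilities remain:

- $k=1$, $\psi=\langle e^{uF}a,x\rangle$, and $V(0)=a^\perp$. Writing $y=e^{uF}z$ shows that the last condition is (a).
- $k=2$, $\psi=|\Pi x|$, $F\Pi=0$ and $B\Pi=c\Pi$.

Conversely, all these metrics are locally homogeneous. The fields $T$, $D$, $\partial_v$, the $K_y$ with $\Pi_uy(u)\equiv0$, and (if $k=2$) $\partial_\theta$ are Killing and span each tangent space.

### Step 3. Solving the equation

We show that in both cases (3) is solvable if and only if (b) holds.

If $k=1$, put $\hat X=-\frac12X$. With $a_u=e^{uF}a$,
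$$H=2\langle Fa_u,dx\rangle du+\langle(F^2+Q)a_u,x\rangle du^2 .$$
If $k=2$, put $\hat X=-\frac12(X+m\theta\partial_\theta)$. Here $\psi H=r^2d\theta^2+cr^2du^2$ and $\frac12\mathcal L_{\theta\partial_\theta}g_0=r^2d\theta^2$.

In both cases (3) becomes
$$\mathcal L_{\hat X}g_0=2\sigma g_0+2\langle M_1x,dx\rangle du+\langle M_2x,x\rangle du^2, \tag{13}$$
where $\sigma$ is a function and
$$M_1=mF\Pi_u,\qquad M_2=m\operatorname{sym}\big((F^2+Q)\Pi_u\big)-(\operatorname{tr}B)\Pi_u .$$

By Step 2, we may write
$$\hat X=\alpha(u)\partial_u+\big(\hat bv+\phi(u,x)\big)\partial_v+\zeta(u,x)\cdot\partial_x ,$$
with $\hat b$ constant. The components of (13) give the following conditions.

- The $du\,dv$ component gives $2\sigma=\alpha'+\hat b$.
- The $dx\,dx$ components give $\zeta=(\sigma+\Omega(u))x+\zeta_0(u)$, with $\Omega$ skew.
- The $du\,dx$ components give $\nabla_x\phi+\partial_u\zeta=M_1x$. Thus $\Omega'=\operatorname{skew}M_1$, and $\phi$ is quadratic in $x$ with Hessian $\operatorname{sym}M_1-\frac12\alpha''\,\mathrm{Id}$.
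- The part of the $du^2$ component that is quadratic in $x$ gives
$$\alpha Q'+2\alpha'Q-\tfrac12\alpha'''\,\mathrm{Id}+[Q,\Omega]=M_2-(\operatorname{sym}M_1)' .$$

Conversely, a solution $(\alpha,\Omega)$ of these two matrix differential equations gives a solution of (13): take $\hat b=0$, $\zeta_0=0$ and $\phi$ purely quadratic.

Substitute $\Omega=e^{uF}(\tilde A+\alpha F)e^{-uF}$. The two equations become
$$\tilde A'+[F,\tilde A]+\alpha'F=\tfrac m2(F\Pi+\Pi F), \tag{14}$$
$$2\alpha'B-\tfrac12\alpha'''\,\mathrm{Id}+[B,\tilde A]=\tfrac m2(B\Pi+\Pi B)+mF\Pi F-(\operatorname{tr}B)\Pi . \tag{15}$$
Pairing (15) with the nonzero trace-free part of $B$ shows that $\alpha'=s$ is constant.

Since $\operatorname{ad}F$ is skew, every solution of (14) has the form
$$\tilde A=A+uZ+e^{-uF}A_1e^{uF},\qquad Z\in\ker\operatorname{ad}F,\quad A_1\in\operatorname{im}\operatorname{ad}F,$$
where $A,Z$ satisfy the first equation of (b). The last term is a combination of exponentials $e^{i\omega u}$ with $\omega\ne0$. Comparing the coefficients of $u$ and $1$ in (15) gives $[B,Z]=0$ and the second equation of (b).

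Conversely, if (b) holds, then $\alpha=su$ and $\tilde A=A+uZ$ solve (14) and (15). To obtain a proper solution, choose $y$ with $K_y\psi\not\equiv0$. The function $K_y\psi/\psi$ is homogeneous of degree $-1$ in $x$, so it is not constant. Thus $K_y$ is conformal and not homothetic for $g$, and (O1) applies.

### Step 4. The list

If $k=1$ and $Fa\ne0$, we have obtained family 5.

Otherwise $F\Pi=0$ and $B\Pi=c\Pi$. For $k=1$ and $Fa=0$, the latter condition is equivalent to (a). The second equation of (b) reads
$$2sB+[B,A]=(mc-\operatorname{tr}B)\Pi .$$
The commutator is orthogonal to every matrix commuting with $B$, so $2sB=(mc-\operatorname{tr}B)\Pi$. Hence $\operatorname{tr}B=mc$ or $B_0=0$.

If $\operatorname{tr}B=mc$, then (b) holds with $s=0$ and $A=Z=0$. If $B_0=0$, we may take $F=0$, and (b) holds with $s=(m-k)/2$ and $A=Z=0$. This is family 4, and Theorem C is proved. ∎

### Proof of Corollary D

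Let $m=2$. The substitution $(u,v)\mapsto(\ell u,v/\ell)$ replaces $(F,B)$ by $(\ell F,\ell^2B)$.

In family 4, $B$ is not scalar, so $k=1$ and $B_0=0$. We may normalize $c=\pm1$. This gives the first two metrics.

In family 5, normalize $|Fa|=1$ and use the basis $a,Fa$. Condition (a) requires a nonzero solution $z=\varphi(u)Fa$. This forces $\varphi$ to be a multiple of $e^{\nu u}$ for some $\nu\in\mathbb R$, and
$$B=\begin{pmatrix}c&-2\nu\\-2\nu&\nu^2-1\end{pmatrix}.$$
Since $B$ is not scalar, $Z=0$. The first equation of (b) gives $s=1$. The second becomes
$$[B,A]=\begin{pmatrix}1-c-\nu^2&2\nu\\2\nu&-2\nu^2\end{pmatrix}.$$
Taking the trace gives $c=1-3\nu^2$. Pairing with $B$ then gives $4\nu^2+8\nu^4=0$. So $\nu=0$ and $B=\operatorname{diag}(1,-1)$, and (b) holds with $A=0$. This is the third metric.

The trace-free Ricci tensors of the three metrics are $du^2$, $-du^2$, and a tensor of rank two. So the metrics are pairwise non-homothetic. ∎

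Extending the last pair $F,B$ by zero satisfies (a) and (b) for every $m\ge2$, with $s=m/2$ and $A=Z=0$. Hence family 5 is nonempty in every dimension $n\ge4$.
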